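\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\wg}{\widehat{\mathfrak g}}
\newcommand{\wl}{\widehat{\mathfrak l}}
\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ac}{\mathcal A}
\newcommand{\oA}{\overline{\mathcal A}}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\CC}{\mathbb C}
\newcommand{\br}{\mathbf r}
\newcommand{\vp}{\varphi}
\newcommand{\gr}{\mathrm{gr}\,}
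\newcommand{\ord}{\mathrm{ord}\,}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Quantisation of Mishchenko--Fomenko subalgebras at non-regular elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Frenkel, and Toledano Laredo conjectured that the quantum shift of argument subalgebra $\Ac_\mu\subset\U(\g)$ has the Mishchenko--Fomenko subalgebra $\oA_\mu$ as its graded image, for every element $\mu$ of a simple Lie algebra $\g$. This was known in types {\sf A} and {\sf C}. We prove it in types {\sf B}, {\sf D}, ${\sf F}_4$ and ${\sf G}_2$, and so for all $\g$ outside type {\sf E}. In type {\sf E} we prove it for a class of elements which includes all semisimple elements and, in ${\sf E}_6$, all elements that are not nilpotent. The method is to lift the relations of $\oA_\mu$, after a reduction to nilpotent elements of Levi subalgebras. In the orthogonal case the relations are described explicitly, and $\Ac_\mu$ need be neither free nor normal.
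\end{abstract}
\maketitle

\section*{Introduction}

Let $\g$ be a simple Lie algebra, identified with $\g^*$, and let $\mu\in\g$. Expand each invariant $H\in\cS(\g)^{\g}$ as
\[
H(\mu+z^{-1}x)=\sum_{j\ge0}H^{[j]}(x)\,z^{-j}.
\]
The coefficients generate the {\em Mishchenko--Fomenko subalgebra} $\oA_\mu\subset\cS(\g)$, which is Poisson-commutative. {\em Vinberg's quantisation problem} asks for a commutative subalgebra of $\U(\g)$ with graded image $\oA_\mu$.

A candidate is provided by the {\em Feigin--Frenkel centre} $\z(\wg)\subset\U(t^{-1}\g[t^{-1}])$. It is the image $\Ac_\mu$ of $\z(\wg)$ under the homomorphism
\[
\varrho_{\mu,z}\colon Xt^{-r}\mapsto Xz^{-r}+\delta_{r,1}\,(\mu,X),\qquad X\in\g,\quad z\ne0 .
\]
The equality $\gr\Ac_\mu=\oA_\mu$ was proved by Rybnikov \cite{R1} for regular semisimple $\mu$, and by Feigin, Frenkel, and Toledano Laredo \cite{FFT} for regular $\mu$. The {\em FFTL-conjecture} \cite[Conjecture~1]{FFT} asserts it for all $\mu$. Futorny and Molev \cite{FM} settled type {\sf A}. Molev and Yakimova \cite{MY} settled type {\sf C}. Their argument also covers some elements in other types, among them the minimal nilpotent ones outside ${\sf E}_8$. As far as we know, no further type has been settled.

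Our main result, Theorem~\ref{main}, is the following. Write $\mu=\sigma+\nu$ for the Jordan decomposition, with $\sigma$ semisimple.
\begin{itemize}
\item[$\diamond$] The conjecture holds for all $\mu$ if $\g$ is not of type {\sf E}.
\item[$\diamond$] In type {\sf E} it holds if the centraliser $\g_\sigma$ has no simple ideal of type {\sf E}, or if the component of $\nu$ in that ideal is zero or distinguished.
\end{itemize}
We do not prove the conjecture in full. The cases left over in type {\sf E} form finitely many Jordan classes.

The proof in \cite{MY} shows that $\oA_\mu$ is a maximal Poisson-commutative subalgebra of $\cS(\g)^{\g_\mu}$. In the orthogonal case this can fail, see Example~\ref{umbrella}. We show instead that the relations among the generators of $\oA_\mu$ lift to $\Ac_\mu$. To do so we lift $\Ac_\mu$ to the current algebra $\g[t]$, where the Harish-Chandra projection to $\g_\sigma[t]$ becomes injective. Injectivity is used twice. It reduces the problem to the nilpotent element $\nu\in\g_\sigma$ (Theorem~\ref{levi}). It also gives access to nilpotent elements of $\gt{so}_N$, as limits of elements for which the Miura operator factorises. In this way we find the relations in types {\sf B} and {\sf D} (Theorem~\ref{orth}).

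Several ingredients come from earlier work. The lift to $\g[t]$ is the inhomogeneous universal Gaudin subalgebra of Krylov, Mashanova-Golikova, and Rybnikov \cite{KMR}. The idea of controlling such algebras through a quadratic element is due to Rybnikov \cite{R2} and is used in \cite{KMR} as well. The classical counterparts of our orthogonal relations, given by a Newton polygon and perfect squares along some of its edges, go back to Kazhdan and Lusztig \cite{KL} and Spaltenstein \cite{Sp}. They underlie the description of the parabolic Hitchin image by Baraglia and Kamgarpour \cite{BK}. Lemma~\ref{height} is an elementary relative of the depth estimate of Chen and Kamgarpour \cite{CK}.

All Lie algebras are defined over $\CC$.

\section{Preliminaries on the Feigin--Frenkel centre}

Let $\g$ be the Lie algebra of a connected reductive group $G$ of rank $n$, with a non-degenerate invariant symmetric form $(\,,)$. We write $\varpi$ for the symmetrisation map. Set $X[r]=Xt^r$ and $\wg_-=t^{-1}\g[t^{-1}]$. The algebra $\U(\wg_-)$ is graded by $\deg X[-r]=r$ and has a derivation $T$ with $TX[-r]=rX[-r-1]$. The {\em symbol} $\bar S\in\cS(\g)$ of $S\in\U(\wg_-)$ is its image under the homomorphism given by $X[-1]\mapsto X$ and $X[-r]\mapsto0$ for $r\ge2$.

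Fix a triangular decomposition $\g=\gt n_-\oplus\gt h\oplus\gt n_+$. Let $\gt f\colon\U(\wg_-)^{\gt h}\to\U(\widehat{\gt h}_-)$ be the projection along the left ideal generated by $t^{-1}\gt n_-[t^{-1}]$. For reductive $\g$, the algebra $\z(\wg)$ is the tensor product of the Feigin--Frenkel centres of the simple ideals and of $\U(\widehat{\gt c}_-)$, where $\gt c$ is the centre of $\g$.

\begin{thm}[Feigin--Frenkel; see \cite{Fr,Mo}]\label{FF}
{\sf (i)} The subalgebra $\z(\wg)\subset\U(\wg_-)^G$ is commutative, graded and $T$-stable. It contains $\Omega=\sum_aX_a[-1]^2$, where $\{X_a\}$ is an orthonormal basis, and its symbols fill $\cS(\g)^G$. If the symbols of homogeneous elements $S_1,\dots,S_n\in\z(\wg)$ freely generate $\cS(\g)^G$, then the $T^rS_i$ freely generate $\z(\wg)$.

{\sf (ii)} The map $\gt f$ is injective on $\z(\wg)$. Its image is the intersection of the kernels of the screening operators, one for each simple root. In particular, $\gt f(\z(\wg))\subset\gt f(\z(\wl))$ for every standard Levi subalgebra $\gt l$.
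\end{thm}

A family $S_1,\dots,S_n$ as in ({\sf i}) is called a {\em complete set}. We put $H_i=\bar S_i$ and $d_i=\deg S_i$.

\subsection{Generators and relations}
For $\mu\in\g$ consider the homomorphism
\[
\psi_\mu\colon\U(\wg_-)\to\U(\g[t])[[z^{-1}]],\qquad
X[-r]\mapsto X\otimes(z-t)^{-r}+\delta_{r,1}(\mu,X).
\]
It is $G_\mu$-equivariant, satisfies $\psi_\mu T=-\partial_z\psi_\mu$, and specialises to $\varrho_{\mu,z}$ at $t=0$. Write $\psi_\mu(S)=\sum_jS^{[j]}z^{-j}$. The element $S^{[j]}$ depends polynomially on $\mu$. It has filtration degree at most $j$, and its component of degree $j$ is $\bar S^{[j]}$.

Let $\Bc_\mu$ be the algebra generated by all $S^{[j]}$ with $S\in\z(\wg)$. It is commutative. Indeed, for $R,S\in\z(\wg)$ all derivatives of $\psi_\mu(R)$ commute with $\psi_\mu(S)$. Hence $\sum_{i+j=s}p(i)[R^{[i]},S^{[j]}]=0$ for every $s$ and every polynomial $p$, and each commutator vanishes. Evaluation at $t=0$ maps $\Bc_\mu$ onto $\Ac_\mu$.

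Fix a complete set and introduce the graded polynomial algebras
\[
\Yc=\CC[y_{i,j}\mid1\le j\le d_i]\ \subset\ \widetilde\Yc=\CC[y_{i,j}\mid j\ge1],\qquad\deg y_{i,j}=j .
\]
We have three surjective homomorphisms:
\[
\tilde\vp\colon\widetilde\Yc\to\Bc_\mu,\ \ y_{i,j}\mapsto S_i^{[j]};\qquad
\vp\colon\Yc\to\Ac_\mu,\ \ y_{i,j}\mapsto S_i^{[j]}\big|_{t=0};\qquad
\bar\vp\colon\Yc\to\oA_\mu,\ \ y_{i,j}\mapsto H_i^{[j]}.
\]
Note that $S_i^{[j]}|_{t=0}=0$ for $j>d_i$. The map $\vp$ is filtered, with associated graded map $\bar\vp$. Set $I_\mu=\ker\bar\vp$. We have $\sum d_i=\frac12(\dim\g+n)$, and $\oA_\mu$ has transcendence degree $\frac12\dim G\mu+n$, see \cite[Sect.~2]{MY}. Therefore $I_\mu$ is a homogeneous prime ideal of codimension
\[
\delta(\mu)=\tfrac12(\dim\g_\mu-n).
\]

\begin{df}
A complete set is {\em adapted} to $\mu$ if $I_\mu\subset\ker\tilde\vp$.
\end{df}

For a direct sum of Lie algebras, the union of adapted sets of the summands is adapted.

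\begin{lm}\label{crit}
{\sf (i)} The top homogeneous component of any element of $\ker\vp$ lies in $I_\mu$. If these components generate $I_\mu$, then $\gr\Ac_\mu=\oA_\mu$.

{\sf (ii)} Let $J\subset\ker\vp$ be a homogeneous ideal of codimension at least $\delta(\mu)$. Then $I_\mu$ is a minimal prime over $J$, $\ker\vp=I_\mu$, and $\gr\Ac_\mu=\oA_\mu$. If moreover $J\subset\ker\tilde\vp$, then the complete set is adapted to $\mu$.
\end{lm}
\begin{proof}
({\sf i}) The first claim and the inclusion $\oA_\mu\subset\gr\Ac_\mu$ are clear. Write a non-zero $a\in\Ac_\mu$ as $\vp(R)$ with $\deg R$ minimal. Under the hypothesis, the top component of $R$ is not in $I_\mu$. So its image under $\bar\vp$ is the leading term of $a$.

({\sf ii}) Enveloping algebras are domains, so $\ker\vp$ is prime. It contains a minimal prime $\gt p$ over $J$, which is homogeneous. By ({\sf i}) we have $\gt p\subset I_\mu$, and comparing codimensions gives $\gt p=I_\mu$. Thus $I_\mu\subset\ker\vp$. Equality follows from ({\sf i}) by induction on the degree. For the last claim, apply the same argument to the prime ideal $\Yc\cap\ker\tilde\vp\subset\ker\vp$.
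\end{proof}

\subsection{Projection to a Levi subalgebra}
Let $\mu=\sigma+\nu$ be the Jordan decomposition. After conjugation, $\gt l=\g_\sigma$ is a standard Levi subalgebra, and $\g=\gt m_-\oplus\gt l\oplus\gt m_+$. In both $\U(\g[t])$ and $\U(\wg_-)$, consider the subalgebra of elements commuting with the centre of $\gt l$. Let $\theta$ be its projection onto $\U(\gt l[t])$, respectively $\U(\wl_-)$, along the left ideal generated by the $\gt m_-[k]$. This is an algebra homomorphism which preserves the degree in $t$. Since $(\mu,\gt m_-)=0$, it intertwines the maps $\psi_\mu$ for $\g$ and for $\gt l$.

\begin{lm}\label{cent}
The centraliser of $\mu[1]$ in $\U(\g[t])$ lies in $\U(\gt l[t])$. The centraliser of $\mu[-1]$ in $\U(\wg_-)$ lies in $\U(\wl_-)$.
\end{lm}
\begin{proof}
As $\varpi$ is equivariant, we may work in the symmetric algebra. Let $\{X_a\}$ be a basis of $\gt m=\gt m_-\oplus\gt m_+$. Suppose that $F\in\cS(\g[t])$ involves some $X_a[k]$, and take $k$ maximal. The terms of $\{\mu[1],F\}$ that involve $\gt m[k+1]$ add up to
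\[
\sum_a\,[\mu,X_a][k+1]\;\frac{\partial F}{\partial X_a[k]} .
\]
This is non-zero, because $\mathrm{ad}\,\mu$ is invertible on $\gt m$. For the second claim take $k$ minimal.
\end{proof}

\begin{prop}\label{inj}
For any non-zero $b\in\Bc_\mu$, the component of $b$ of highest degree in $t$ lies in $\U(\gt l[t])$. In particular, $\theta$ is injective on $\Bc_\mu$.
\end{prop}
\begin{proof}
The element $b$ commutes with $\Omega^{[2]}=2\mu[1]+\sum_aX_a[0]^2$. Hence its highest component commutes with $\mu[1]$, and Lemma~\ref{cent} applies. This component is then also a component of $\theta(b)$.
\end{proof}

The next fact is known; we include a short proof. For $\eta\in\gt l$, let $\kappa_\eta$ be the automorphism $X[-r]\mapsto X[-r]+\delta_{r,1}(\eta,X)$ of $\U(\wl_-)$.

\begin{lm}\label{parab}
We have $\theta(\z(\wg))\subset\z(\wl)$.
\end{lm}
\begin{proof}
Let $S\in\z(\wg)$. By Theorem~\ref{FF} there is $S'\in\z(\wl)$ with $\gt f(S')=\gt f(S)$. Then $R=\theta(S)-S'$ satisfies $\gt f(R)=0$. We have $\theta(\Omega)=\Omega_{\gt l}+Y[-2]$ with $Y$ central in $\gt l$. So $\theta(\Omega)\in\z(\wl)$, and $R$ commutes with $\theta(\Omega)$.

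Take a regular $\eta\in\gt h$. Then $\kappa_\eta(R)$ commutes with $2\eta[-1]+\theta(\Omega)$. Its component of lowest degree therefore commutes with $\eta[-1]$, and lies in $\U(\widehat{\gt h}_-)$ by Lemma~\ref{cent}. This component is fixed by $\gt f$, whereas $\gt f\kappa_\eta(R)=\kappa_\eta\gt f(R)=0$. Hence $R=0$.
\end{proof}

\section{Reduction to nilpotent elements}

We keep the notation $\mu=\sigma+\nu$ and $\gt l=\g_\sigma$. Objects attached to the pair $(\gt l,\nu)$ carry a prime.

\begin{thm}\label{levi}
Suppose that $\z(\wl)$ has a complete set adapted to $\nu$. Then $\gr\Ac_\mu=\oA_\mu$. Both $\Ac_\mu$ and $\oA_\mu$ are isomorphic to the polynomial algebra in $\frac12(\dim\g-\dim\gt l)$ variables over $\oA{}'_\nu\subset\cS(\gt l)$.
\end{thm}
\begin{proof}
Let $S'_1,\dots,S'_n$ be the adapted set and let $S_1,\dots,S_n$ be any complete set for $\g$. As $\sigma$ is central in $\gt l$, the automorphism $\kappa_\sigma$ preserves $\z(\wl)$. By Lemma~\ref{parab},
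\begin{equation}\label{Fk}
\kappa_\sigma\theta(S_k)=F_k(S'_1,\dots,S'_n)+\big(\text{terms divisible by some }T^rS'_i\text{ with }r\ge1\big)
\end{equation}
for certain polynomials $F_k$. Taking symbols gives $H_k(\sigma+x)=F_k(H'_1(x),\dots,H'_n(x))$ for $x\in\gt l$.

Let $M_{ki}=\partial_iF_k(0)$. The Jacobian of the map $\gt l/\!/L\to\g/\!/G$ is, up to a scalar, the product of the roots of $\gt m_+$. It does not vanish at $\sigma$, so the matrix $M$ is invertible. For degree reasons,
\begin{equation}\label{block}
M_{ki}=0\qquad\text{if}\quad d_k<d'_i .
\end{equation}

In the right-hand side of \eqref{Fk}, substitute $\sum_{j\ge1}y'_{i,j}z^{-j}$ for $S'_i$ and $-\partial_z$ for $T$. Define $\chi\colon\widetilde\Yc\to\widetilde\Yc'$ by letting $\chi(y_{k,j})$ be the coefficient of $z^{-j}$ in the result. Since $\theta\psi_\mu=\psi'_\nu\kappa_\sigma\theta$ and $H'_i(\nu)=0$, we have $\theta\tilde\vp=\tilde\vp'\chi$. Furthermore,
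\[
\chi(y_{k,j})=\sum_iM_{ki}\,y'_{i,j}+\big(\text{a polynomial of degree}\le j\text{ in the }y'_{i,s}\text{ with }s<j\big).
\]
So $\chi$ is an isomorphism, and $\chi^{-1}$ has the same triangular shape with the matrix $M^{-1}$. Proposition~\ref{inj} now gives $\ker\tilde\vp=\chi^{-1}(\ker\tilde\vp')$.

For $1\le j\le d'_i$, let $u_{i,j}\in\Yc$ be obtained from $\chi^{-1}(y'_{i,j})$ by setting $y_{k,s}=0$ for $s>d_k$. Let $\bar u_{i,j}$ be its component of degree $j$. Because the $S'_i$ are adapted,
\begin{equation}\label{Ru}
R(u)\in\ker\vp\qquad\text{for all}\quad R\in I'_\nu .
\end{equation}

The linear part of $\bar u_{i,j}$ is $\sum_{k:\,d_k\ge j}(M^{-1})_{ik}\,y_{k,j}$. If $d'_i,d'_{i'}\ge j$, then \eqref{block} gives
\[
\sum_{k:\,d_k\ge j}(M^{-1})_{ik}M_{ki'}=\delta_{i,i'} .
\]
Hence these linear parts are linearly independent. Thus the $\bar u_{i,j}$ can be completed to a system of free generators of $\Yc$ by adding some of the $y_{k,j}$. The same variables complete the $u_{i,j}$, and their number is $\sum d_k-\sum d'_i=\frac12(\dim\g-\dim\gt l)$.

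It follows that the elements $R(\bar u)$, with $R\in I'_\nu$ homogeneous, generate a prime ideal of codimension $\frac12(\dim\gt l_\nu-n)$. This number is $\delta(\mu)$, since $\gt l_\nu=\g_\mu$. The $R(\bar u)$ are the top components of the elements \eqref{Ru}. By Lemma~\ref{crit}({\sf i}) they lie in $I_\mu$, hence generate it, and $\gr\Ac_\mu=\oA_\mu$. By induction on the degree, the $R(u)$ generate $\ker\vp$. This gives both isomorphisms.
\end{proof}

\section{Nilpotent elements in the classical types}

\subsection{A bound in terms of the height}
Let $\nu\in\g$ be nilpotent. Let $\g=\bigoplus_i\g(i)$ be the grading defined by an $\gt{sl}_2$-triple, with $\nu\in\g(2)$; it is trivial if $\nu=0$. We call $i$ the {\em weight}. The largest weight in $\g$ is the {\em height} of $\nu$. Coefficients $S^{[j]}$ now refer to $\psi_\nu$.

\begin{lm}\label{height}
Let $D$ be an integer not smaller than the height of $\nu$, and let $S\in\z(\wg)$ be homogeneous of degree $m$. Then $S^{[j]}=0$ if $(D+2)j<2m$. If $(D+2)j=2m$ and $D>0$, then $S^{[j]}=\bar S^{[j]}$ lies in the subspace $\cS^j(\g(D))$ of the commutative algebra $\U(\g(D))$.
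\end{lm}
\begin{proof}
Write $S$ as a combination of monomials of weight zero in weight vectors, and apply $\psi_\nu$. In a term of $S^{[j]}$, some $w$ factors $X[-1]$ with $X\in\g(-2)$ are replaced by the scalars $(\nu,X)$. The other $q$ factors $X_a[-r_a]$ are replaced by multiples of $X_a[k_a]z^{-r_a-k_a}$ with $k_a\ge0$. These factors have total weight $2w$. Hence
\[
2w\le qD,\qquad q\le\sum r_a=m-w\le\sum(r_a+k_a)=j .
\]
Therefore $2m\le(D+2)j$. If equality holds and $D>0$, then $q=j$, all $k_a=0$, and all $X_a$ lie in the abelian subalgebra $\g(D)$.
\end{proof}

Let $\mathbf n(D)=\sum_i\big(\lceil2d_i/(D+2)\rceil-1\big)$, and let $\mathbf e(D)$ be the number of $i$ such that $D+2$ divides $2d_i$.

\begin{cl}\label{count}
Let $D$ be the height of $\nu$. Every complete set is adapted to $\nu$ if either $\mathbf n(D)\ge\delta(\nu)$, or $D>0$ and $\mathbf n(D)+\mathbf e(D)-\dim\g(D)\ge\delta(\nu)$. This includes the case $\nu=0$.
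\end{cl}
\begin{proof}
By Lemma~\ref{height}, $\tilde\vp$ kills $\mathbf n(D)$ of the variables. For $D>0$ it sends $\mathbf e(D)$ further variables to homogeneous elements of the same degrees in a polynomial algebra in $\dim\g(D)$ variables. Apply Lemma~\ref{crit}({\sf ii}).
\end{proof}

\subsection{Types {\sf A} and {\sf C}}
Let $\g$ be $\gt{sl}_N$, $\gt{sp}_N$ or $\gt{so}_N$, and write $\det(1+ux)=\sum_m\Phi_m(x)u^m$. Let $\nu$ have Jordan blocks of sizes $\lambda_1\ge\dots\ge\lambda_\ell$. Set
\[
m_j=\lambda_1+\dots+\lambda_j,\qquad\br(m)=\min\{j\mid m_j\ge m\}\quad(1\le m\le N).
\]
We use two facts from \cite[Sect.~4]{PPY}; see also \cite[Sect.~4]{MY}. First,
\begin{equation}\label{van}
\Phi_m^{[j]}=0\qquad\text{for}\quad j<\br(m).
\end{equation}
This holds in $\gt{gl}_N$, and so in its three subalgebras. Second, $\sum_i(\br(d_i)-1)=\delta(\nu)$ in types {\sf A} and {\sf C}.

The conjecture is known in these two types, but Theorem~\ref{levi} requires the following stronger statement.

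\begin{prop}\label{AC}
In types {\sf A} and {\sf C} there is a complete set adapted to all nilpotent elements.
\end{prop}
\begin{proof}
By \cite{Y}, there is a complete set whose member $S$ of degree $m$ is a linear combination of elements
\[
\sum\Phi_p^{a_1\dots a_p}X_{a_1}[-r_1]\cdots X_{a_p}[-r_p],\qquad r_1+\dots+r_p=m,
\]
where $(\Phi_p^{a_1\dots a_p})$ is the symmetric tensor of $\Phi_p$. Suppose that $S^{[j]}\ne0$ for some $j<\br(m)$. A non-zero contribution to it arises by contracting $w$ indices with $\nu$, which leaves the tensor of $\Phi_p^{[q]}$ with $q=p-w$. As in Lemma~\ref{height}, we have $q\le m-w\le j$. By \eqref{van}, $w\le m_q-q\le m_j-j$. Hence $m\le m_j$, a contradiction. So $\tilde\vp$ kills $\delta(\nu)$ of the variables, and Lemma~\ref{crit}({\sf ii}) applies.
\end{proof}

\subsection{Types {\sf B} and {\sf D}}
Let $\g=\gt{so}_N$ with $N=2n+1$ or $N=2n$, and $(X,Y)=\frac12\mathrm{tr}\,XY$. We take $\gt h$ diagonal, with the usual basis $F_{11},\dots,F_{nn}$, and $\gt n_+$ upper triangular. Put $h_i=F_{ii}[-1]$, and let $\tau$ be a variable with $\tau a=a\tau+T(a)$.

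We use the Miura operators; see \cite{MM} and \cite[Ch.~12, 13]{Mo}. There are homogeneous elements $E_m\in\z(\wg)$ of degree $m$ such that $\Lc=\sum_{m\ge0}E_m\tau^{N-1-m}$ satisfies
\begin{equation}\label{miura}
\gt f(\Lc)=(\tau-h_1)\cdots(\tau-h_n)\,\tau^{N-1-2n}\,(\tau+h_n)\cdots(\tau+h_1).
\end{equation}
For even $N$ this is a pseudo-differential operator. In that case $E_N=(-1)^nP^2$, where $P\in\z(\wg)$ has the Pfaffian as its symbol. By \eqref{miura}, $\bar E_m=\Phi_m$. So we have the complete sets
\begin{equation}\label{set}
E_2,E_4,\dots,E_{2n}\quad(N=2n+1),\qquad E_2,E_4,\dots,E_{2n-2},P\quad(N=2n).
\end{equation}
The operator $\Lc$ is also defined for small $N$; it equals $\tau^{-1}$ for $N=0$ and $1$ for $N=1$.

A polynomial with coefficients in a commutative domain will be called a {\em square} if it is one over the algebraic closure of the field of fractions. For polynomials of bounded degree this is a Zariski closed condition, because squaring is a finite morphism.

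Let $\Xc_{k,a}\subset\g$ be the set of elements which have exactly $2a$ non-zero eigenvalues, all simple, and whose $k$-th power vanishes on the generalised null space.

\begin{prop}\label{sheet}
Let $\mu$ belong to the closure of $\Xc_{k,a}$. Then, for the coefficients taken with respect to $\mu$:
\begin{itemize}
\item[({\sf i})] $E_m^{[j]}=0$ if $m>kj+2a$;
\item[({\sf ii})] if $k$ is even, then $E_{kj+2a}^{[j]}=\varpi\big(\Phi_{kj+2a}^{[j]}\big)$ for all $j$, and $\sum_jE_{kj+2a}^{[j]}\zeta^j$ is a square.
\end{itemize}
\end{prop}
\begin{proof}
The assertions are closed conditions on $\mu$ and are invariant under conjugation. So we may take $\mu=\sigma+\nu$, where $\sigma=\sum_{i\le a}s_iF_{ii}$, the numbers $\pm s_i$ are distinct and non-zero, and $\nu\in\g'=\gt{so}_{N-2a}$ satisfies $\nu^k=0$. Here $\gt l=\CC^a\oplus\g'$. Let $\Lc'$ be the operator for $\g'$. By Lemma~\ref{parab} and the injectivity of $\gt f$ on $\z(\wl)$,
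\begin{equation}\label{factor}
\theta(\Lc)=(\tau-h_1)\cdots(\tau-h_a)\,\Lc'\,(\tau+h_a)\cdots(\tau+h_1).
\end{equation}

Apply $\psi_\mu$, so that $\tau$ becomes $-\partial_z$. Assign the {\em order} $kj+i$ to $z^{-j}\tau^i$. Moving a power of $\tau$ past a power of $z^{-1}$ produces additional terms in which the order has grown by a non-negative multiple of $k-1$. Hence lower bounds for the order add under multiplication.

The term of lowest order in $\psi_\mu(\tau\pm h_i)$, for $i\le a$, is the scalar $\pm s_i$. The height of $\nu$ in $\g'$ is at most $2k-2$. Lemma~\ref{height} with $D=2k-2$ shows that all terms of $\psi_\nu(\Lc')$ have order at least $N-2a-1$. By \eqref{factor}, the same is true for $\theta\psi_\mu(\Lc)$. This means that $\theta(E_m^{[j]})=0$ for $m>kj+2a$, and ({\sf i}) follows from Proposition~\ref{inj}.

Now let $k$ be even. Compare the terms of order $N-2a-1$ and use the second part of Lemma~\ref{height}. This gives
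\begin{equation}\label{edge}
\theta\big(E_{kj+2a}^{[j]}\big)=\prod_{i=1}^a(-s_i^2)\cdot(\Phi'_{kj})^{[j]}\ \in\ \cS^j\big(\g'(2k-2)\big).
\end{equation}
The right-hand side has degree zero in $t$. By Proposition~\ref{inj}, $E_{kj+2a}^{[j]}$ then has degree zero in $t$ and equals its own image under $\theta$. Being homogeneous in an abelian subalgebra, it is the symmetrisation of its component of degree $j$. This proves the first claim of ({\sf ii}).

For $x\in\g'$ we have
\[
\det\big(1+u\nu+uz^{-1}x\big)=\det\Big(1+uz^{-1}\sum_{i<k}(-u\nu)^ix\Big).
\]
Extracting the terms $u^{kj}z^{-j}$, we obtain
\[
\sum_j(\Phi'_{kj})^{[j]}(x)\,\zeta^j=\det(1-\zeta\nu^{k-1}x)=\det\begin{pmatrix}-\zeta\nu^{k-1}&1\\-1&x\end{pmatrix}.
\]
As $k$ is even, the last matrix is skew-symmetric in an orthonormal basis. So the sum is the square of a Pfaffian. In view of \eqref{edge}, this completes the proof.
\end{proof}

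From now on $\nu\in\gt{so}_N$ is nilpotent with partition $\lambda$. Even parts of $\lambda$ have even multiplicities. Let $\rho_k=\sum_i\max(\lambda_i-k,0)$ be the rank of $\nu^k$. It is even for odd $k$, since $\nu^k$ is then skew-symmetric.

\begin{lm}\label{closure}
The element $\nu$ lies in the closure of $\Xc_{k,a}$ for $a=\lceil\rho_k/2\rceil$.
\end{lm}
\begin{proof}
The space $\CC^N$ is an orthogonal sum of $\nu$-stable subspaces, each carrying one odd block or two equal blocks. We use two deformations, each of which creates simple eigenvalues $\pm\epsilon$.

A block of odd size $s\ge3$ is a sum of simple root vectors of $\gt{so}_s$. Adding $\epsilon F_{11}$ leaves a nilpotent block of size $s-2$. Two blocks of the same size $s$ form a regular nilpotent element of $\gt{gl}_s\subset\gt{so}_{2s}$. Adding $\mathrm{diag}(\epsilon,0,\dots,0)\in\gt{gl}_s$ leaves two nilpotent blocks of size $s-1$.

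We apply these deformations repeatedly, each time with a new generic $\epsilon$. Pairs of even blocks larger than $k$ are reduced to size $k$. If $k$ is odd, the odd blocks larger than $k$ are reduced to size $k$. If $k$ is even, they are reduced to size $k+1$ and then, in pairs, to size $k$; a block left without a partner is reduced to size $k-1$. The number of non-zero eigenvalues created is $\rho_k$, or $\rho_k+1$ if there was such a block.
\end{proof}

Denote the variables corresponding to \eqref{set} by $y_{m,j}$ and $y_{P,j}$. Put $y_{0,0}=1$. For even $N$ the number $\ell$ is even, and we put $y_{N,\ell}=(-1)^ny_{P,\ell/2}^2$. Call an even part $k$ of $\lambda$ {\em relevant} if the number $p$ of parts greater than $k$ is even. Let $Z_\lambda\subset\mathrm{Spec}\,\Yc$ be the closed subset defined by the following conditions.
\begin{itemize}
\item[({\sf a})] $y_{m,j}=0$ for $j<\br(m)$, and $y_{P,j}=0$ for $j<\ell/2$.
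\item[({\sf b})] For each relevant part $k$, of multiplicity $2b$, the polynomial $\sum_{i=0}^{2b}y_{m_{p+i},\,p+i}\,\zeta^i$ is a square.
\end{itemize}

\begin{thm}\label{orth}
The complete set \eqref{set} is adapted to every nilpotent $\nu\in\gt{so}_N$. The algebras $\Ac_\nu$ and $\oA_\nu$ have the same ideal of relations, and it is the ideal of an irreducible component of $Z_\lambda$.
\end{thm}
\begin{proof}
We first check that the images of the variables under $\tilde\vp$ satisfy ({\sf a}) and ({\sf b}).

Let $1\le m\le N$ and $j<\br(m)$. We claim that $E_m^{[j]}=0$. This is clear for $j=0$. Otherwise take $k=\lambda_j$, so that $m>m_j=kj+\rho_k$, and apply Lemma~\ref{closure}. If $\rho_k$ is even, the claim is Proposition~\ref{sheet}({\sf i}). If $\rho_k$ is odd, then $k$ is even and $m\ge kj+2a$. So $E_m^{[j]}$ is either zero or $\varpi(\Phi_m^{[j]})$, and the latter vanishes by \eqref{van}.

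For even $N$, the series $\psi_\nu(P)^2=(-1)^n\psi_\nu(E_N)$ is thus divisible by $z^{-\ell}$. Since $\Bc_\nu$ is a domain, $P^{[j]}=0$ for $j<\ell/2$, and $E_N^{[\ell]}=(-1)^n(P^{[\ell/2]})^2$. This gives ({\sf a}).

Let $k$ be relevant. Then $\rho_k\equiv m_p\equiv p\equiv0$ modulo $2$, so $\sum_jE^{[j]}_{kj+\rho_k}\zeta^j$ is a square by Proposition~\ref{sheet}({\sf ii}). We have $kj+\rho_k=m_j$ for $p\le j\le p+2b$. For all other $j$, either $kj+\rho_k>N$ or $j<\br(kj+\rho_k)$, and the coefficient vanishes. Dividing by $\zeta^p$ gives ({\sf b}).

The ideal of $Z_\lambda$ is homogeneous. By Lemma~\ref{crit}({\sf ii}), it remains to show that $\mathrm{codim}\,Z_\lambda\ge\delta(\nu)$. Let $o$ be the number of odd parts, and let $s$ be the sum of the numbers $b$ over all relevant parts. The number of $j\in\{1,\dots,\ell\}$ with even $m_j$ is $\varepsilon=\lfloor o/2\rfloor+2s$. The standard formula for the dimension of a centraliser \cite[Sect.~6.1]{CM} reads
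\[
\dim\g_\nu=\sum_{m=1}^N\br(m)-\frac{N+o}2 .
\]
Since $\br(m)=\#\{j\ge0\mid m_j<m\}$, the sum $\sum_{m=1}^N(-1)^m\br(m)$ equals $\ell-\varepsilon$ for even $N$ and $-\varepsilon-1$ for odd $N$. Combining these identities, we get
\[
\sum_{i=1}^n\big(\br(2i)-1\big)=\begin{cases}\delta(\nu)-s&\text{if }N=2n+1,\\ \delta(\nu)-s+\ell/2&\text{if }N=2n.\end{cases}
\]
In the even case the Pfaffian contributes $\ell/2-1$ equations rather than $\ell-1$. So in both cases ({\sf a}) sets exactly $\delta(\nu)-s$ variables to zero.

Now impose the conditions ({\sf b}) in decreasing order of $k$. Each one involves $2b$ new variables, those with $1\le i\le2b$, and none of them occurs in ({\sf a}). The squares of degree at most $2b$ with a prescribed constant term form a set of dimension $b$. Passing from $y_{N,\ell}$ to $y_{P,\ell/2}$ does not change dimensions. Hence ({\sf b}) lowers the dimension by at least $s$, as required.
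\end{proof}

\section{Nilpotent elements in the exceptional types}

We take the dimensions and weighted Dynkin diagrams of nilpotent orbits from \cite[Sect.~8.4]{CM}. The height is the weight of the highest root.

\subsection{Orbits covered by the height bound}

\begin{prop}\label{exc}
Every complete set is adapted to $\nu$ if $\nu$ is zero, regular, or belongs to one of the orbits below, listed with the pairs $(D,\delta(\nu))$:
\[
\begin{array}{l|l}
{\sf G}_2& A_1^*\,(2,3),\ \ \tilde A_1\,(3,2),\ \ G_2(a_1)\,(4,1)\\[2pt]
{\sf F}_4& \tilde A_2{+}A_1\,(5,6),\ \ C_3(a_1)^*\,(6,5),\ \ F_4(a_3)\,(6,4),\ \ B_3^*\,(10,3),\ \ C_3^*\,(10,3),\\
& F_4(a_2)\,(10,2),\ \ F_4(a_1)\,(14,1)\\[2pt]
{\sf E}_6& E_6(a_3)\,(10,3),\ \ E_6(a_1)\,(16,1)\\[2pt]
{\sf E}_7& E_7(a_5)\,(10,7),\ \ E_7(a_4)\,(14,5),\ \ E_7(a_3)\,(18,3),\ \ E_7(a_2)\,(22,2),\ \ E_7(a_1)\,(26,1)\\[2pt]
{\sf E}_8& E_8(a_7)\,(10,16),\ \ E_8(b_6)\,(16,10),\ \ E_8(a_6)\,(18,8),\ \ E_8(b_5)^*\,(22,7),\ \ E_8(a_5)\,(22,6),\\
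& E_8(b_4)\,(26,5),\ \ E_8(a_4)\,(28,4),\ \ E_8(a_3)\,(34,3),\ \ E_8(a_2)\,(38,2),\ \ E_8(a_1)\,(46,1)
\end{array}
\]
This covers all orbits in type ${\sf G}_2$ and all distinguished orbits in the exceptional types.
\end{prop}
\begin{proof}
For regular $\nu$ we have $\delta(\nu)=0$. For the orbits without a star, $\mathbf n(D)=\delta(\nu)$. For those with a star, $\mathbf n(D)=\delta(\nu)-1$, $\mathbf e(D)=2$, and $\g(D)$ is the highest root space. Apply Corollary~\ref{count}.
\end{proof}

\subsection{Two more tools}
The antipode $\omega$ of $\U(\wg_-)$ preserves $\z(\wg)$, see \cite[Sect.~1.3]{Y}. So we may choose a complete set with prescribed symbols and with $\omega(S_i)=(-1)^{d_i}S_i$. Then $S_i$ is a sum of symmetrised products whose lengths have the parity of $d_i$. Hence the antipode of $\U(\g)$ multiplies $\vp(y_{i,j})$ by $(-1)^j$. The element $\vp(y_{i,j})$ has weight $2(d_i-j)$.

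Let $f\in\cS(\g)^G$ be homogeneous of degree $d$. Write it as a polynomial in the $H_i$ and substitute $\sum_jy_{i,j}u^j$ for $H_i$. Let $f_j\in\Yc$ be the coefficient of $u^j$. Then $\bar\vp(f_j)=f^{[j]}$.

\begin{lm}\label{parity}
Let $\nu$ have height $D$. If $f^{[j]}=0$ and $(D+2)j<2d+2D$, then $\vp(f_j)=0$.
\end{lm}
\begin{proof}
Since $\Ac_\nu$ is commutative, the antipode multiplies $\vp(f_j)$ by $(-1)^j$. The degree of $\vp(f_j)$ is less than $j$, and hence at most $j-2$. Its weight is $2(d-j)>(j-2)D$, so it is zero.
\end{proof}

The next lemma is in the spirit of \cite[Sect.~9]{KL}. Let $\gt k\supset\gt h$ be a reductive subalgebra in which $\nu$ is regular. Take a generic arc through the origin of $\gt k/\!/K$, with parameter $u$, and lift it to a Puiseux series $\gamma(u)$ with values in $\gt h$.

\begin{lm}\label{arcs}
Suppose that $\sum\ord\alpha(\gamma)=\delta(\nu)$, where the sum is over the positive roots of $\g$ which are not roots of $\gt k$. Then the $H_i^{[j]}$ satisfy all polynomial relations that hold among the coefficients of the series $H_i(\gamma(u))$. In particular, $f^{[j]}=0$ for $j<\ord f(\gamma)$.
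\end{lm}
\begin{proof}
Work modulo a large power of $u$. Let $Z'\subset Z$ be the closures of the images of $\nu+u\gt k[[u]]$ and $\nu+u\g[[u]]$ in $u\CC[[u]]^n$ under $(H_1,\dots,H_n)$. Both are irreducible. It suffices to show that $Z'=Z$.

The codimension of $Z$ is the least order of a maximal minor of the Jacobian matrix of the $H_i$ along a generic arc $y\in\nu+u\g[[u]]$. By the Kostant identity \cite[Sect.~1.2]{MY}, these minors are proportional to the Pfaffians of size $\dim\g-n$ of the form $(y,[\,\cdot\,,\cdot\,])$. At $u=0$ this form has rank $\dim\g-n-2\delta(\nu)$. Hence $\mathrm{codim}\,Z\ge\delta(\nu)$.

As $\nu$ is regular in $\gt k$, the set $\nu+u\gt k[[u]]$ maps onto all arcs through the origin of $\gt k/\!/K$. The Jacobian of $\gt k/\!/K\to\g/\!/G$ is the product of the roots in the statement. Hence $\mathrm{codim}\,Z'=\delta(\nu)$.
\end{proof}

\subsection{Type ${\sf F}_4$}
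In the standard coordinates, the short roots are $\pm x_i$ and $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$. The positive ones form three orthogonal quadruples. The three corresponding products, taken with suitable signs, add up to zero. So they are the pairwise differences of three quartics $Q_1,Q_2,Q_3$ with sum zero.

The long reflections generate the Weyl group of type ${\sf D}_4$ and fix the $Q_i$. The quotient of the Weyl group by this subgroup permutes the $Q_i$ as the symmetric group. Therefore $\cS(\g)^G$ is generated by invariants $H_2,H_6,H_8,H_{12}$, indexed now by their degrees, where
\[
H_2=\sum x_i^2,\qquad H_6=\sum_{\alpha>0\text{ long}}\alpha^6,\qquad\prod_i(\xi-Q_i)=\xi^3+H_8\,\xi+H_{12}.
\]
The invariant $\Delta=4H_8^3+27H_{12}^2$ is, up to sign, the product of the squares of the positive short roots.

\begin{prop}\label{F4}
In type ${\sf F}_4$ we have $\gr\Ac_\nu=\oA_\nu$ for every nilpotent $\nu$.
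\end{prop}
\begin{proof}
The minimal orbit is treated in \cite[Sect.~4]{MY}. In view of Proposition~\ref{exc}, six orbits remain. For each of them we exhibit an ideal as in Lemma~\ref{crit}({\sf ii}).

{\it The orbit $A_1+\tilde A_1$.} Here $D=3$, $\delta(\nu)=10$ and $\mathbf n(3)=9$. The element $\vp(y_{12,5})$ has weight $14$ and degree at most $5$, so it lies in $\cS^4(\g(3))\,\g(2)$. The algebra $\g(0)$ has an ideal $\gt{sl}_2$ which acts trivially on $\g(2)$ and irreducibly on $\g(3)\cong\CC^2$. This ideal centralises $\nu$ and has no invariants in $\cS^4(\g(3))\,\g(2)$. Hence $\vp(y_{12,5})=0$, which is the tenth relation.

For the other orbits we use Lemma~\ref{arcs}. On a factor $\gt{sl}_s$ of $\gt k$, the leading terms of the eigenvalues of $\gamma$ are proportional to the $s$-th roots of $u$. On the factor $\gt{so}_6$, up to the Weyl group, $x_1$ and $x_2$ have order $1/4$ and leading coefficients of ratio $\sqrt{-1}$, while $x_3$ has order $1/2$. The central part of $\gamma$ has order $1$. This gives the orders of the roots below. The subalgebras $D_3$ and $D_2$ involve the first three and the first two coordinates.
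\[
\begin{array}{c|c|c|l|c|l}
\nu&\gt k&D&\text{special positive roots: order}&\text{others}&\text{sum in Lemma~\ref{arcs}}\\ \hline
A_2&A_2&4&\text{those of }A_2^\perp=\tilde A_2\colon\ 1&1/3&3+18/3=9\\
A_2{+}\tilde A_1&A_2{+}\tilde A_1&4&\text{those of }A_2^\perp=\tilde A_2\colon\ 1/2&1/3&1+18/3=7\\
B_2&D_3&6&x_3,\,x_3{\pm}x_4\colon\ 1/2;\quad x_4\colon\ 1&1/4&5/2+14/4=6\\
\tilde A_1&D_2&2&x_3,\,x_4,\,x_3{\pm}x_4\colon\ 1&1/2&4+18/2=13
\end{array}
\]
In each row the sum equals $\delta(\nu)$.

{\it The orbits $A_2$, $\tilde A_2$ and $A_2+\tilde A_1$.} Each quadruple of short roots contains one root of $A_2^\perp$. For the orbit $A_2$ we get $\ord Q_i(\gamma)\ge2$, so $H_8$ and $H_{12}$ have orders at least $4$ and $6$. By Lemmas~\ref{height} and \ref{parity}, $\vp$ kills the nine variables $y_{6,1}$, $y_{8,j}$ with $j\le3$, and $y_{12,j}$ with $j\le5$. The orbit $\tilde A_2$, also of height $4$, is treated by exchanging the roles of long and short roots. For $A_2+\tilde A_1$ we get $\ord Q_i(\gamma)\ge3/2$. Hence $\vp$ kills $y_{12,4}$, in addition to the $\mathbf n(4)=6$ variables given by Lemma~\ref{height}.

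{\it The orbit $B_2$.} Here $\ord\Delta(\gamma)=8$. By Lemma~\ref{parity}, $\vp$ kills $\Delta_6$ and $\Delta_7$. Modulo the four variables given by Lemma~\ref{height}, these are the coprime polynomials
\[
4y_{8,2}^3+27y_{12,3}^2\qquad\text{and}\qquad12y_{8,2}^2\,y_{8,3}+54y_{12,3}\,y_{12,4}.
\]
We obtain an ideal of codimension $6$.

{\it The orbit $\tilde A_1$.} By Lemma~\ref{height}, $\vp$ kills ten variables, and $\vp(y_{d,d/2})=H_d^{[d/2]}\in\cS(\g(2))$ for $d=2,6,8,12$. By Lemma~\ref{arcs} and restriction to $\gt k$, these four elements satisfy exactly the same relations as the restrictions of the $H_d$ to the plane $x_3=x_4=0$. On this plane two of the $Q_i$ coincide, and their common value is a non-zero multiple of $(x_1^2-x_2^2)^2$. Also $H_6=6H_2^3+12H_2x_1^2x_2^2$ there. Hence
\[
H_2^{[1]}=q,\qquad H_6^{[3]}=c\,q^3+c'qa,\qquad H_8^{[4]}=-3a^2,\qquad H_{12}^{[6]}=2a^3
\]
with constants $c$ and $c'\ne0$, and with algebraically independent $q$ and $a$. The rational function $a$ is a polynomial, since its square is. The relations among these four elements contribute $2$ to the codimension.

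The space $\g(2)$ is the vector representation of $\gt{so}_7\subset\g(0)$, and $\nu$ is not isotropic. The invariants of $\gt{so}_6\subset\g_\nu$ in $\cS(\g(2))$ are freely generated by elements of degrees $1$ and $2$. So they form the algebra $\CC[q,a]$.

Next, $\ord\Delta(\gamma)=14$. The equality $\Delta^{[13]}=0$ gives $H_{12}^{[7]}+aH_8^{[5]}=0$. Consider
\[
\xi=\vp(y_{12,7})+a\,\vp(y_{8,5}).
\]
As $\g(2)\subset\g_\nu$, the element $a$ commutes with $\Ac_\nu$. So the antipode sends $\xi$ to $-\xi$, and $\xi$ has degree at most $5$. Its weight is $10$. Therefore $\xi$ is a $\g_\nu$-invariant in $\cS^5(\g(2))$, that is, a linear combination of $q^5$, $q^3a$ and $qa^2$. Consequently $\xi=\vp(b)$ for a polynomial $b$ of degree $5$ in $y_{2,1},y_{6,3},y_{8,4}$.

Redefine $\vp$ by subtracting $\xi$ from $\vp(y_{12,7})$. This changes neither the image of $\vp$ nor its associated graded map, so Lemma~\ref{crit} remains valid. Now $\vp$ kills $2y_{8,4}\,y_{12,7}-3y_{12,6}\,y_{8,5}$. Together with the previous relations, this gives a homogeneous ideal of codimension $10+2+1=13$.
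\end{proof}

\section{Quantisation for an arbitrary element}

\begin{thm}\label{main}
Let $\g$ be simple and let $\mu=\sigma+\nu$ be the Jordan decomposition of $\mu\in\g$. Then $\gr\Ac_\mu=\oA_\mu$ in each of the following cases:
\begin{itemize}
\item[({\sf i})] $\g$ is not of type {\sf E};
\item[({\sf ii})] $\g_\sigma$ has no simple ideal of type {\sf E};
\item[({\sf iii})] the component of $\nu$ in the simple ideal of $\g_\sigma$ of type {\sf E} is zero or distinguished.
\end{itemize}
\end{thm}
\begin{proof}
If $\g_\sigma$ has a simple ideal of type ${\sf F}_4$, then $\g$ is of this type and $\sigma=0$, so Proposition~\ref{F4} applies. Otherwise, by Proposition~\ref{AC}, Theorem~\ref{orth} and Proposition~\ref{exc}, every simple ideal of $\g_\sigma$ has a complete set adapted to the corresponding component of $\nu$. There are no relations for the centre. Hence Theorem~\ref{levi} applies.
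\end{proof}

\begin{cl}
Let $\mu$ be a semisimple element of any simple Lie algebra. Then $\gr\Ac_\mu=\oA_\mu$, and both algebras are free. In type ${\sf E}_6$ the equality $\gr\Ac_\mu=\oA_\mu$ holds for all $\mu$ that are not nilpotent.
\end{cl}
\begin{proof}
For $\nu=0$ the algebra $\oA{}'_\nu$ of Theorem~\ref{levi} is $\cS(\gt l)^{\gt l}$, which is free. Proper Levi subalgebras of ${\sf E}_6$ have only classical simple ideals.
\end{proof}

\begin{ex}\label{umbrella}
Let $\nu\in\gt{so}_{10}$ have the partition $(3,3,2,2)$. Condition ({\sf a}) removes five of the $25$ variables. The part $2$ is relevant, and ({\sf b}) becomes
\[
y_{8,3}^2+4\,y_{6,2}\,y_{P,2}^2=0 .
\]
So both $\Ac_\nu$ and $\oA_\nu$ are polynomial algebras in $17$ variables over the coordinate ring of the Whitney umbrella. They are not normal; compare the singular Hitchin images in \cite{BK}.

The quotient $\Phi_8^{[3]}/\bar P^{[2]}$ is a polynomial, because its square is. It is $G_\nu$-invariant and Poisson-commutes with $\oA_\nu$, but does not belong to $\oA_\nu$. Thus $\oA_\nu$ is not a maximal Poisson-commutative subalgebra of $\cS(\g)^{G_\nu}$, and the conjecture for $\nu$ cannot be deduced from maximality.
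\end{ex}

\begin{rmk}
Theorem~\ref{main} leaves out the elements whose nilpotent part has a non-zero, non-distinguished component in an ideal of $\g_\sigma$ of type {\sf E}. Some of these are covered by \cite{MY} or by Corollary~\ref{count}. For the rest we make no claim. Lemmas~\ref{height} and \ref{parity} control the lower terms of a relation only when its weight is close to the largest possible one, and in type {\sf E} we have no substitute for the factorisation \eqref{factor}.
\end{rmk}

\end{document}
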